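\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\M{{\mathbb M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\dist}{dist}

\title[Norm attaining operators on noncommutative $L_1$]
{Norm attaining operators and the Bishop-Phelps-Bollob\'as property on noncommutative $L_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs of von Neumann algebras $M,N$ for which the theorems of Bishop-Phelps and of Bollob\'as hold for operators between the preduals. Norm attaining operators from $M_*$ into $N_*$ are dense if and only if $M$ is of type I or $N$ is atomic. The pair $(M_*,N_*)$ has the Bishop-Phelps-Bollob\'as property if and only if $M$ is subhomogeneous or $N$ is finite-dimensional. If $M$ has no type I summand, then the norm attaining operators from $M_*$ into itself, or into $L_q[0,1]$ $(1\le q<2)$, are nowhere dense.
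\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps proved that every continuous functional on a Banach space is a limit of norm attaining functionals, and they asked for which pairs of spaces the same is true for operators \cite{BP}. Lindenstrauss found the first counterexamples and gave a positive answer for reflexive domains \cite{Li}. Bourgain extended the latter result to domains with the Radon-Nikod\'ym property \cite{Bou}. Among the classical spaces, the domains that need special arguments are therefore $C(K)$ and $L_1(\mu)$. For the first family we refer to \cite{JW}, \cite{Sc} and \cite{ACKP}. For the second, denseness was proved by Uhl when the range has the Radon-Nikod\'ym property \cite{Uh}, by Iwanik when the range is an $L_1$-space \cite{Iw}, and by Finet and Pay\'a for the range $L_\infty[0,1]$ \cite{FP}. It fails for the range $C[0,1]$ \cite{Sc}.

Bollob\'as showed that a functional and a point where it almost attains its norm can be approximated simultaneously \cite{Bol}. The operator version of this statement was introduced in \cite{AAGM}. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, $L(X,Y)$ for the space of bounded operators and $\NA(X,Y)$ for the subset of the norm attaining ones. The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (\emph{BPBp}) if to each $\eps>0$ there corresponds $\eta>0$ such that, whenever $T\in S_{L(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta$, one can find $S\in S_{L(X,Y)}$ and $x\in S_X$ with
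$$
\|Sx\|=1,\qquad \|x-x_0\|<\eps,\qquad \|S-T\|<\eps .
$$

This property holds for every uniformly convex domain \cite{KL} and for real pairs $(C(K),C(S))$ \cite{ABC}. Operators between complex $C(K)$-spaces have been treated recently in \cite{GMR} and \cite{DR}. Choi, Kim, Lee and Mart\'in strengthened Iwanik's theorem by showing that $(L_1(\mu),L_1(\nu))$ always has the BPBp \cite{CKLM}. Acosta obtained the property for the complex pair $(C_0(L),Y)$ when $Y$ is $\C$-uniformly convex, and in particular for $Y=L_1(\nu)$ \cite{Ac}.

Part of this theory does not depend on commutativity. The predual $N_*$ of a von Neumann algebra, that is, a noncommutative $L_1$-space, is $\C$-uniformly convex by a result of Haagerup (see \cite{DGT}). So Acosta's theorem applies to all pairs $(C_0(L),N_*)$. Noncommutative $L_p$-spaces with $1<p<\infty$ are uniformly convex, so they are covered by \cite{KL} as domains. On the other hand, the proofs in \cite{Iw} and \cite{CKLM} represent operators by measures on a product space, and this tool is not available when the domain is a noncommutative $L_1$-space.

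In this paper we solve both approximation problems for all pairs of noncommutative $L_1$-spaces (Theorem \ref{main}). The set $\NA(M_*,N_*)$ is dense exactly when $M$ is of type I or $N$ is atomic. The BPBp holds exactly when $M$ is subhomogeneous or $N$ is finite-dimensional. The positive parts contain the complex case of the theorems on $(L_1(\mu),L_1(\nu))$ in \cite{Iw} and \cite{CKLM}. The failure of denseness takes a strong form. If $M$ is any factor of type II or III, then the norm attaining operators on $M_*$ are \emph{nowhere dense}. The same happens for operators from $M_*$ into $L_q[0,1]$, $1\le q<2$. Hence Uhl's theorem has no noncommutative version either, even for a classical uniformly convex range.

Both directions come from second order conditions at a point of norm attainment. Norm attainment forces a corner of the adjoint operator to satisfy a little Grothendieck inequality in which the state is replaced by an operator-valued positive map. Free unitaries produce operators that stay far from satisfying such an inequality in every corner. For the positive results we prove that approximate maximality implies an exact second order inequality, with a constant independent of the algebras.

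\section{The result}

Scalars are complex unless otherwise stated, and $M,N$ are nonzero von Neumann algebras. We refer to \cite{Ta} for their basic theory. An algebra is \emph{atomic} if it is a product of algebras $B(K_i)$. It is \emph{subhomogeneous} if it is a finite product of matrix algebras over abelian von Neumann algebras. We write $\M_m$ for the $m\times m$ matrices and $\re x=(x+x^*)/2$.

The map $T\mapsto T^*$ identifies $L(M_*,Y)$ with the space of weak$^*$ continuous operators from $Y^*$ into $M$. We let $M$ act on a Hilbert space $H$. When functionals have to be represented we use the standard form, in which every $\omega\in S_{M_*}$ equals $\langle\,\cdot\,\zeta,\xi\rangle$ for some unit vectors $\xi,\zeta$.

\subsection*{An obstruction to norm attainment}

The expansion used in the first lemma is of the kind that appears in the proofs of the little Grothendieck inequality in \cite{Ha} and \cite{BF}. What matters here is that it yields an inequality between operators.

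\begin{lemma}\label{dom}
Let $S\in S_{L(M_*,Y)}$ attain its norm at $\omega\in S_{M_*}$. Assume either that $Y=N_*$, or that $Y=L_q(\mu)$, where $\mu$ is a probability and $1<q<2$. In the second case put $N=L_\infty(\mu)\subset Y^*$. Then there are a projection $p\in M$ with $\omega(p\,\cdot)=\omega$ and a positive linear map $a:N\to M$ such that
$$
p\,S^*(x)S^*(x)^*p\le a(x^*x)\qquad (x\in N,\ x^*x=xx^*).
$$
In the first case $\|a(1)\|\le 8$.
\end{lemma}

\begin{proof}
Choose $u\in S_{Y^*}$ with $\langle S\omega,u\rangle=1$. If $Y=N_*$, we take $u$ to be a partial isometry, by polar decomposition. Put $w=S^*(u)$ and let $p$ be the projection onto $\ker(1-ww^*)$. If $\omega=\langle\,\cdot\,\zeta_0,\xi_0\rangle$ with unit vectors, then $\omega(w)=1$ gives $w\zeta_0=\xi_0$ and $w^*\xi_0=\zeta_0$. Hence $p\xi_0=\xi_0$ and $\omega(p\,\cdot)=\omega$.

Fix a unit vector $\xi\in pH$. The map $V(x)=S^*(x)^*\xi$ is a conjugate linear contraction from $Y^*$ into $H$, and $\|V(u)\|=1$.

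Let $Y=N_*$. The functional $f(x)=\langle S^*(x)w^*\xi,\xi\rangle=\langle V(u),V(x)\rangle$ satisfies $\|f\|=f(u)=1$. So $f(\cdot\,u)$ and $f(u\,\cdot)$ are states, and they take the value $1$ at $uu^*$ and $u^*u$, respectively. It follows that $Dx=(uu^*x+xu^*u)/2$ is a contraction both for the norm of $N$ and for the seminorm
$$
|x|_f=f(xx^*u+ux^*x)^{1/2}.
$$
If $\|y\|\le2$, then $g(y)=(3y-yy^*y)/2$ belongs to $B_N$. For small $t>0$, the Fourier coefficients of orders $0$ and $1$ of $\vartheta\mapsto g(u+te^{i\vartheta}x)$ are
$$
u-\tfrac{t^2}{2}(xx^*u+ux^*x)\qquad\text{and}\qquad t\bigl(\tfrac32-D\bigr)x-\tfrac{t^3}{2}xx^*x .
$$
We apply $V$ and Bessel's inequality to get
$$
1\ge 1-t^2|x|_f^2+t^2\bigl\|V\bigl((\tfrac32-D)x\bigr)\bigr\|^2+O(t^4).
$$
Thus $\|V((\frac32-D)x)\|\le|x|_f$ for every $x$. Inverting $\frac32-D$ by the Neumann series, we obtain $\|V(x)\|\le2|x|_f$. Since $\xi$ was arbitrary, the map $a(x)=4pS^*(xu+ux)w^*p$ is positive and satisfies the required inequality. Also $a(1)=8p$.

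Now let $Y=L_q(\mu)$ and let $s>2$ be the conjugate exponent. The function $h(t)=\int|u+tx|^s\,d\mu$ is of class $C^2$, and $h^{2/s}\le1+\frac2s(h-1)$. Therefore
$$
2+2t^2\|V(x)\|^2\le\|u+tx\|_s^2+\|u-tx\|_s^2\le2+\tfrac2s h''(0)t^2+o(t^2).
$$
Since $h''(0)\le s(s-1)\int|u|^{s-2}|x|^2d\mu$, we can take $a(x)=(s-1)\bigl(\int|u|^{s-2}x\,d\mu\bigr)1$.
\end{proof}

We now construct maps that violate this kind of domination. Let $r\ge2$ be a power of $2$ and let $J\ge1$. The set
$$
\Omega=\{1,\dots,J\}\times\{1,\dots,r-1\}
$$
has $n=J(r-1)$ points. We give it the uniform probability, and $\|\cdot\|_s$ denotes the corresponding $L_s$-norm on $\C^\Omega$. The construction uses many incompatible partitions of the identity, an idea that is also behind the large violations of steering inequalities in \cite{MRY}.

\begin{lemma}\label{free}
There are a power $m$ of $2$ and unitaries $U_1,\dots,U_J\in\M_m$, each having every $r$-th root of unity as an eigenvalue of multiplicity $m/r$, such that the map
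$$
\Theta(x)=n^{-1/2}\sum_{(j,l)\in\Omega}x(j,l)\,U_j^{\,l}
$$
satisfies $\|\Theta(x)\|\le3\|x\|_2+rn^{-1/2}\|x\|_\infty$ for all $x\in\C^\Omega$.
\end{lemma}

\begin{proof}
Voiculescu's inequality (\cite{Vo}, see also \cite[Section 7]{Ju}) states that, if $y_1,\dots,y_J$ are $*$-free and centered for a faithful tracial state $\tau$, then
$$
\Bigl\|\sum_j y_j\Bigr\|\le\max_j\|y_j\|+2\Bigl(\sum_j\tau(y_j^*y_j)\Bigr)^{1/2}.
$$
So the estimate holds, with $2$ in place of $3$, for free unitaries that are uniformly distributed on the $r$-th roots of unity.

For $m$ a multiple of $r$, conjugate a diagonal matrix with the prescribed eigenvalues by $J$ independent Haar unitaries. By the theorem of Collins and Male \cite[Theorem 1.4]{CM}, almost surely the norm of each polynomial in these matrices converges, as $m\to\infty$, to the norm of the same polynomial in the free unitaries. The functions $x\mapsto\|\Theta(x)\|$ are equi-Lipschitz, so they converge uniformly on the compact set $\{\|x\|_2=1\}$. It suffices to take for $m$ a large power of $2$.
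\end{proof}

Assume that $n\ge r^2$ and that $\M_m$ is embedded in $M$, with unit $e$. For a linear map $\Gamma:\C^\Omega\to M$ we define
$$
\Lambda(\Gamma)=\sum_{t\in\Omega}\Gamma(\delta_t)\Theta(\delta_t)^*\in M ,
$$
where $\delta_t$ is the indicator function of $\{t\}$. This is the average of $\Gamma(x)\Theta(x)^*$ over all $x\in\{-1,1\}^\Omega$. Hence, if $\C^\Omega$ has the sup norm,
\begin{equation}\label{Lam}
\Lambda(\Theta)=e\qquad\text{and}\qquad\|\Lambda(\Gamma)\|\le4\|\Gamma\|.
\end{equation}
We say that $y\in M$ \emph{centralizes} a state $\varphi$ if $\varphi(y\,\cdot)=\varphi(\cdot\,y)$.

\begin{lemma}\label{test}
Let $\varphi$ be a state of $M$ that is centralized by $\M_m$ and satisfies $\varphi(e)=1$. Let $a:\C^\Omega\to M$ be a positive linear map such that $\Gamma(x)\Gamma(x)^*\le a(|x|^2)$ for all $x$. Then
$$
|\varphi(\Lambda(\Gamma))|^2\le\frac{\|a(1)\|}{r-1}.
$$
\end{lemma}

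\begin{proof}
Write $U_j=\sum_\gamma\gamma E_{j,\gamma}$, where $\gamma$ runs over the $r$-th roots of unity. The restriction of $\varphi$ to $\M_m$ is the normalized trace, so $\varphi(E_{j,\gamma})=1/r$. If $x_{j,\gamma}=\sum_l\gamma^{-l}\delta_{(j,l)}$, then
$$
\Lambda(\Gamma)=n^{-1/2}\sum_{j,\gamma}\Gamma(x_{j,\gamma})E_{j,\gamma}.
$$
The element $a_j=a(|x_{j,\gamma}|^2)$ does not depend on $\gamma$, and $\sum_ja_j=a(1)$. Since $E=E_{j,\gamma}$ centralizes $\varphi$, the Cauchy-Schwarz inequality gives
$$
|\varphi(\Gamma(x_{j,\gamma})E)|^2=|\varphi(E\,\Gamma(x_{j,\gamma})E)|^2\le\varphi(Ea_jE)\varphi(E)=\varphi(a_jE)/r .
$$
There are $Jr$ terms, so
$$
|\varphi(\Lambda(\Gamma))|^2\le\frac{Jr}{n}\sum_{j,\gamma}\frac{\varphi(a_jE_{j,\gamma})}{r}=\frac{\varphi(a(1))}{r-1}.\qedhere
$$
\end{proof}

To use this estimate without a trace we need a theorem of Haagerup and St\o rmer \cite[Theorem 11.1]{HS}: \emph{every $\sigma$-finite von Neumann algebra of type {\rm III} has a faithful normal state whose centralizer is of type ${\rm II}_1$.} Call a normal state with support $e$ \emph{good} if its centralizer in $eMe$ is of type ${\rm II}_1$. If $M$ has no type I summand, then every nonzero projection majorizes a nonzero $\sigma$-finite projection $e$ such that $eMe$ is of type ${\rm II}_1$ or III. So it majorizes the support of a good state.

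\begin{proposition}\label{nowhere}
Assume that $M$ has no type {\rm I} summand. Let $Y$ be either $N_*$, where $N$ is not atomic, or $L_q[0,1]$, where $1<q<2$. For every $T_0\in L(M_*,Y)$ there is $T\in L(M_*,Y)$ with $\|T\|\le8$ such that
$$
\dist\bigl(T_0+tT,\NA(M_*,Y)\bigr)\ge t/4\qquad(t>0).
$$
\end{proposition}

\begin{proof}
Let $s=4$ in the first case, and let $s$ be conjugate to $q$ in the second. Put $r_k=2^k$ and choose $J_k$ so large that $r_kn_k^{1/s-1/2}\le2^{-k}$. Let $\Omega_k$, $m_k$ and $\Theta_k$ be the objects in Lemma \ref{free}. Then $n_k\ge r_k^2$ and
\begin{equation}\label{Thk}
\|\Theta_k(x)\|\le3\|x\|_2+2^{-k}\|x\|_s .
\end{equation}

Let $\mu$ be the product probability on $\prod_k(\Omega_k\times\{-1,1\})$, with coordinates $(t_k,\epsilon_k)$. It is isomorphic to Lebesgue measure on $[0,1]$. For $x\in\C^{\Omega_k}$ and $g\in L_s(\mu)$ put
$$
\iota_kx=\epsilon_k\,x(t_k)\in L_\infty(\mu),\qquad P_kg=\mathbb E(\epsilon_kg\mid t_k)\in\C^{\Omega_k}.
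$$
Then $P_k\iota_k$ is the identity, $P_k\iota_l=0$ for $k\ne l$, and
\begin{equation}\label{Pk}
\|P_kg\|_s\le\|g\|_s,\qquad\sum_k\|P_kg\|_2^2\le\|g\|_2^2 .
\end{equation}

There are contractions $\pi:L_\infty(\mu)\to Y^*$ and $\mathcal E:Y^*\to L_s(\mu)$ such that $\mathcal E$ is weak$^*$ continuous and $\mathcal E\pi$ is the inclusion. If $Y=L_q(\mu)$, we take the inclusion and the identity. If $Y=N_*$, then some corner of $N$ has a faithful normal state whose centralizer has no minimal projections. Indeed, $N$ has a good state if it is not of type I, and otherwise it has a nonzero $\sigma$-finite abelian corner without minimal projections. We take for $\pi$ a normal state preserving $*$-embedding into this centralizer. For $\mathcal E$ we take the compression to the corner, followed by the state preserving conditional expectation onto $\pi(L_\infty(\mu))\cong L_\infty(\mu)$.

By maximality there are good states $\varphi_\alpha$ on $M$ whose supports $e_\alpha$ are orthogonal and have sum $1$. In particular,
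\begin{equation}\label{sep}
\varphi_\alpha(by)=0\ \text{ for all $\alpha$ and all $b\in M$}\quad\Longrightarrow\quad y=0 .
\end{equation}
Each centralizer contains a unital copy of the infinite tensor product of $\M_2$. The diagonal copy is a unital subalgebra of $M$ that commutes with every $e_\alpha$ and centralizes every $\varphi_\alpha$. Inside it we find mutually commuting unital copies of the algebras $\M_{m_k}$, together with pairwise anticommuting self-adjoint unitaries $c_k$ that commute with all these copies. Let $\Lambda_k$ be the map associated with $\Theta_k$.

The elements $b_k=\Lambda_k(T_0^*\pi\iota_k)c_k$ have norm at most $4\|T_0\|$. For each $\alpha$, the parallelogram law allows us to choose signs $\sigma_{\alpha,k}$ inductively so that
\begin{equation}\label{signs}
\varphi_\alpha\Bigl(\Bigl|\sum_{k=1}^K\sigma_{\alpha,k}b_k\Bigr|^2\Bigr)\le16K\|T_0\|^2\qquad(K\ge1).
\end{equation}
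The elements $d_k=c_k\sum_\alpha\sigma_{\alpha,k}e_\alpha$ are again anticommuting self-adjoint unitaries that commute with all the $\M_{m_l}$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define
$$
\mathcal L(S)=w^*\text{-}\lim_{K\to\mathcal U}\frac1K\sum_{k=1}^K\Lambda_k(S^*\pi\iota_k)\,d_k\qquad(S\in L(M_*,Y)).
$$
This is a linear map into $M$ of norm at most $4$. By \eqref{signs}, the Cauchy-Schwarz inequality and \eqref{sep}, we have $\mathcal L(T_0)=0$.

If $h_k\in\M_{m_k}$ are finitely many self-adjoint elements, then $(\sum h_kd_k)^2=\sum h_k^2$. Hence $\|\sum y_kd_k\|\le2(\sum\|y_k\|^2)^{1/2}$ for $y_k\in\M_{m_k}$. In view of \eqref{Thk} and \eqref{Pk}, the formula $g\mapsto\sum_k\Theta_k(P_kg)d_k$ defines an operator of norm at most $8$ from the reflexive space $L_s(\mu)$ into $M$. Its composition with $\mathcal E$ is therefore the adjoint of some $T\in L(M_*,Y)$. Since $T^*\pi\iota_k=\Theta_k(\cdot)d_k$, formula \eqref{Lam} gives $\mathcal L(T)=1$.

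Finally, let $S\in\NA(M_*,Y)$. We claim that $p\mathcal L(S)=0$ for some nonzero projection $p$. We may assume that $\|S\|=1$, and we take $p$ and $a$ from Lemma \ref{dom}. For $b\in M$, the map $\Gamma(x)=bpS^*(\pi\iota_kx)d_k$ satisfies
$$
\Gamma(x)\Gamma(x)^*\le b\,a\bigl(\pi(|x|^2(t_k))\bigr)b^* .
$$
Lemma \ref{test} yields
$$
\bigl|\varphi_\alpha\bigl(bp\,\Lambda_k(S^*\pi\iota_k)d_k\bigr)\bigr|^2\le\frac{\|b\|^2\|a(1)\|}{r_k-1}\longrightarrow0,
$$
and the claim follows from \eqref{sep}. Consequently
$$
t=\|p\mathcal L(T_0+tT-S)\|\le4\|T_0+tT-S\|.\qedhere
$$
\end{proof}

A single block of this construction is enough to contradict the BPBp.

\begin{proposition}\label{noBPB}
If $M$ is not subhomogeneous and $N$ is infinite-dimensional, then $(M_*,N_*)$ fails the BPBp.
\end{proposition}

\begin{proof}
Take $r=2^{10}$ and $J$ large in Lemma \ref{free}. The algebra $M$ contains $2m$ orthogonal equivalent nonzero projections. So there are a projection $e$ with $eMe=\M_m\otimes M_1$ and a partial isometry $v$ with $vv^*=e$ and $v^*v\perp e$. The product of the normalized trace and a normal state of $M_1$ gives a normal state $\varphi$ of $M$ as in Lemma \ref{test}.

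Give $\Omega\times\{-1,1\}$ the uniform probability and define $\iota$ and $P$ as in the previous proof. Since $N$ is infinite-dimensional, there is a unital $*$-homomorphism $\pi:\C^{\Omega\times\{-1,1\}}\to N$ with a normal contractive left inverse $\mathcal E$. Define $T$ by
$$
T^*(x)=\Bigl(\int g\Bigr)e+\tfrac13\Theta(Pg)v,\qquad\text{where }g=\mathcal Ex .
$$
We have $\|T^*(x)\|^2\le|\int g|^2+\frac19\|\Theta(Pg)\|^2$ and $|\int g|^2+\|Pg\|_2^2\le\|g\|_2^2$. Hence $\|T\|\le1+rn^{-1/2}$, while $(T\varphi)(1)=1$.

Suppose that the pair has the BPBp and put $\eps=1/100$. If $J$ is large enough, there is a norm one operator $S$ attaining its norm at some $\omega\in S_{M_*}$, with $\|S-T\|<2\eps$ and $\|\omega-\varphi\|<\eps$. The projection $p$ of Lemma \ref{dom} satisfies $\|\varphi(p\,\cdot)-\varphi\|\le2\eps$. The contraction $\Gamma(x)=S^*(\pi\iota x)v^*$ is within $2\eps$ of $\Theta/3$. By \eqref{Lam} and Lemmas \ref{dom} and \ref{test},
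$$
\tfrac13\le|\varphi(\Lambda(\Gamma))|+8\eps\le|\varphi(\Lambda(p\Gamma))|+16\eps\le\Bigl(\frac{8}{r-1}\Bigr)^{1/2}+16\eps<\tfrac14 ,
$$
a contradiction.
\end{proof}

\subsection*{Approximation by norm attaining operators}

From now on $v\in M\subset B(H)$ is a nonzero partial isometry, $p=vv^*$ and $p'=v^*v$. The letter $C$ stands for absolute constants. We say that a bounded linear map $\Phi:N\to M$ is \emph{aligned with} $v$ if
$$
p\Phi(1)=\Phi(1)p'=v\qquad\text{and}\qquad p\Phi(h)v^*\text{ is self-adjoint whenever }h=h^* .
$$

\begin{lemma}\label{align}
Let $0<\eta<1$, and assume that $\|\Phi\|\le1$ and
\begin{equation}\label{almost}
\re\bigl(p\Phi(1)v^*\bigr)\ge(1-\eta)p .
\end{equation}
Then there is $\Phi'$ aligned with $v$ such that $\|\Phi'-\Phi\|\le C\sqrt\eta$. It is normal if $\Phi$ is normal.
\end{lemma}

\begin{proof}
Let $\xi\in pH$ be a unit vector. By \eqref{almost}, both $\Phi(1)v^*\xi-\xi$ and $\Phi(1)^*\xi-v^*\xi$ have norm at most $\sqrt{2\eta}$. So $\Phi(1)p'$ and $p\Phi(1)$ are within $\sqrt{2\eta}$ of $v$. Put $a(x)=p\Phi(x)v^*$. If $h=h^*\in B_N$ and $t>0$, the inequality $\|1\pm ith\|\le1+t^2/2$ gives $t|\im\langle a(h)\xi,\xi\rangle|\le\eta+t^2/2$. Hence $\|\im a(h)\|\le\sqrt{2\eta}$. Choose a normal state $\psi$ of $N$ and define
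\begin{align*}
\Phi_1(x)&=\Phi(x)+\tfrac12\bigl(a(x^*)^*-a(x)\bigr)v,\\
\Phi'(x)&=\Phi_1(x)+\psi(x)\bigl(v+(1-p)\Phi_1(1)(1-p')-\Phi_1(1)\bigr).
\end{align*}
Then $\Phi'$ is aligned with $v$, and both corrections have norm at most $C\sqrt\eta$.
\end{proof}

The little Grothendieck inequality of Pisier and Haagerup (\cite{Pi}, \cite{Ha}) states that for every operator $V$ from $N$ into a Hilbert space there are states $\psi_1,\psi_2$ with $\|Vx\|^2\le\|V\|^2(\psi_1(x^*x)+\psi_2(xx^*))$. If $V$ is only real linear, we apply it to the map $x\mapsto Vx-iV(ix)$ into the complexification of the range. For $x\in B_N$ and $w=1-x$ we have $w^*w\le2\re w$ and $ww^*\le2\re w$. So there is a state $\rho$ such that
\begin{equation}\label{GT}
\|V(1-x)\|^2\le8\|V\|^2\rho(1-\re x)\qquad(x\in B_N).
\end{equation}

Let $\Phi$ be aligned with $v$. We regard $\mathcal H=H\oplus H$ as a real Hilbert space, with inner product $(\cdot\mid\cdot)$. For $x\in N$ and $\Xi=(\xi,\zeta)\in\mathcal H$ put
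\begin{align*}
A(x)\Xi&=(\Phi(x)\zeta,\Phi(x)^*\xi),\\
Q(x,\Xi)&=(\Xi-A(x)\Xi\mid\Xi)=\|\xi\|^2+\|\zeta\|^2-2\re\langle\Phi(x)\zeta,\xi\rangle .
\end{align*}
Let $\Sigma=\{(\xi,v^*\xi):\xi\in pH,\ \|\xi\|=1\}$. If $\Xi\in\Sigma$, alignment gives $A(1)\Xi=\Xi$, and $(A(ih)\Xi\mid\Xi)=0$ for $h=h^*$. Hence, for $\Xi\in\Sigma$, $\beta\in\mathcal H$ and $w=1-x$,
\begin{equation}\label{Qexp}
Q(x,\Xi+\beta)=(A(\re w)\Xi\mid\Xi)+2(A(w)\Xi\mid\beta)+Q(x,\beta).
\end{equation}

The next estimate is the basis of all our positive results. Its right-hand side vanishes at $x=1$, $\beta=0$. The proof adapts the exponentiation of dissipative elements from the theory of numerical ranges \cite{BD}.

\begin{proposition}\label{key}
Let $\Phi$ be aligned with $v$ and $\|\Phi\|\le1+\eta$, where $0<\eta\le1$. For every $\Xi\in\Sigma$ there is a state $\rho_\Xi$ of $N$ such that
$$
Q(x,\Xi+\beta)\ge-C\sqrt\eta\,\bigl(\rho_\Xi(1-\re x)+\|\beta\|^2\bigr)\qquad(x\in B_N,\ \beta\in\mathcal H).
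$$
\end{proposition}

\begin{proof}
Consider the real Banach algebras $\widetilde N=\R\oplus_\infty N$, with coordinatewise product, and $\mathcal B=\R1\oplus_1\mathcal H$, in which the product of any two elements of $\mathcal H$ is zero. We identify $w\in N$ with $(0,w)$. The real projective tensor product $\mathcal A=\widetilde N\widehat\otimes\mathcal B\widehat\otimes\mathcal B$ is a Banach algebra with a unit $\mathbf 1$. The elements
$$
g(x,\beta)=(1,x)\otimes(1+\beta)\otimes(1+\beta)\qquad(x\in B_N,\ \beta\in\mathcal H)
$$
satisfy $g(x,\beta)g(x',\beta')=g(xx',\beta+\beta')$. So their closed convex hull $\mathcal G$ is a semigroup containing $\mathbf1$. Let $\mathcal K$ be the closure of the convex cone $\R_+(\mathcal G-\mathbf1)$. Since $e^{\lambda(g-\mathbf1)}=\sum_k e^{-\lambda}\lambda^kg^k/k!$, we have $e^z\in\mathcal G$ for all $z\in\mathcal K$.

Write $\widehat\beta=\beta\otimes1+1\otimes\beta$. Differentiating $g(e^{ith},-t\beta)$ at $t=0$, we see that $\mathcal K$ contains $ih\otimes1\otimes1-(1,1)\otimes\widehat\beta$ for every $h=h^*$. Put $w=1-x$, take $h=\im w$ and add $g(x,\beta)-\mathbf1$. We obtain
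$$
z(x,\beta):=-\re w\otimes1\otimes1-w\otimes\widehat\beta+(1,x)\otimes\beta\otimes\beta\in\mathcal K .
$$

Define a functional $\ell$ on $\mathcal A$, of norm at most $8$, by
$$
\ell\bigl((c,x)\otimes(s+\beta)\otimes(s'+\beta')\bigr)=\bigl(((1+\eta)c-A(x))(s\Xi+\beta)\,\big|\,s'\Xi+\beta'\bigr).
$$
It is nonnegative on $\mathcal G$, because $\|A(x)\|\le1+\eta$ for $x\in B_N$. Moreover $\ell(\mathbf1)=2\eta$, and \eqref{Qexp} gives
$$
\ell(z(x,\beta))=Q(x,\Xi+\beta)+\eta\|\beta\|^2 .
$$

Take finitely many $x_i=1-w_i\in B_N$, $\beta_i\in\mathcal H$ and $\lambda_i\ge0$, and put
$$
\kappa=\Bigl\|\sum_i\lambda_i\re w_i\Bigr\|+\sum_i\lambda_i\|\beta_i\|^2,\qquad z=\sum_i\lambda_iz(x_i,\beta_i)\in\mathcal K .
$$
Assume that $\kappa\le1$. For any real linear contraction $V:N\to\mathcal H$, \eqref{GT} and the Cauchy-Schwarz inequality give $\sum\lambda_i(Vw_i\mid\beta_i)\le\sqrt8$. This means that the projective norm of $\sum\lambda_iw_i\otimes\beta_i$ is at most $\sqrt8$. Hence $\|z\|\le1+2\sqrt8$, and for $0<t\le1$
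$$
0\le\ell(e^{tz})\le2\eta+t\,\ell(z)+Ct^2 .
$$
The choice $t=\sqrt\eta$ gives $\ell(z)\ge-C\sqrt\eta$. By homogeneity, for every finite family,
$$
\sum_i\lambda_iQ(x_i,\Xi+\beta_i)\ge-C\sqrt\eta\,\kappa .
$$
In other words, every convex combination of the continuous affine functions
$$
\rho\longmapsto Q(x,\Xi+\beta)+C\sqrt\eta\,\bigl(\rho(1-\re x)+\|\beta\|^2\bigr)
$$
has a nonnegative maximum on the weak$^*$ compact state space of $N$. By the minimax theorem there is a state at which all these functions are nonnegative.
\end{proof}

We record how this inequality will be used. Call $(x,\xi,\zeta)$ \emph{admissible} if $x\in N$ is unitary, $\xi,\zeta$ are unit vectors and $\sigma:=\langle v\zeta,\xi\rangle\ge0$. By the Russo-Dye Theorem, and since a phase can be moved from $\zeta$ to $x$, the norm of any bounded linear $\Psi:N\to M$ is the supremum of $\re\langle\Psi(x)\zeta,\xi\rangle$ over admissible triples. For a state $\rho$ put $\Delta=1-\sigma\re\rho(x)$. Then
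\begin{equation}\label{Delta}
1-\sigma\le\Delta,\qquad\rho(1-\re x)\le2\Delta,\qquad\|(\xi,\zeta)-\Xi\|^2\le4\Delta\ \text{ for some }\Xi\in\Sigma .
\end{equation}
For the last inequality take $\Xi=(\xi_0,v^*\xi_0)$ with $\xi_0=p\xi/\|p\xi\|$, so that $\langle\xi,\xi_0\rangle\ge\sigma$ and $\langle\zeta,v^*\xi_0\rangle\ge\sigma$. If $p\xi=0$, take any unit vector $\xi_0\in pH$ with $\langle\zeta,v^*\xi_0\rangle\ge0$. Also, for $\delta>0$ and $\Phi$ aligned with $v$, the equality $\|\Phi+\delta\rho(\cdot)v\|=1+\delta$ holds if and only if
\begin{equation}\label{crit}
\re\langle\Phi(x)\zeta,\xi\rangle\le1+\delta\Delta\qquad\text{for all admissible triples.}
\end{equation}

\begin{lemma}\label{pert}
For every $\eps>0$ and $k\in\mathbb N$ there is $\eta>0$ with the following property. Let $T\in L(M_*,N_*)$ be a contraction such that $\Phi=T^*$ satisfies \eqref{almost}. Assume that either
\begin{itemize}
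\item[(i)] $\dim N\le k$, or
\item[(ii)] $M$ is of type {\rm I} and $p$ is a sum of at most $k$ orthogonal abelian projections.
\end{itemize}
Then there is $S\in S_{L(M_*,N_*)}$ with $\|S-T\|\le\eps$ and $pS^*(1)=v$.
\end{lemma}

\begin{proof}
Suppose first that $\dim N\le k$, or that $M=B(H)$ and $v$ has rank at most $k$. We look for a contraction $\Psi$, not necessarily normal, with $\|\Psi-\Phi\|\le\eps$ and $p\Psi(1)=v$. By Lemma \ref{align}, and after renaming the constants, we may assume that $\Phi$ is aligned with $v$ and $\|\Phi\|\le1+\eta$. Fix $\delta>0$. We claim that, if $\eta$ is small in terms of $\delta$ and $k$, then a single state $\rho$ satisfies
\begin{equation}\label{unif}
Q(x,\Xi+\beta)\ge-\tfrac\delta3\bigl(\rho(1-\re x)+\|\beta\|^2\bigr)\qquad(x\in B_N,\ \Xi\in\Sigma,\ \beta\in\mathcal H).
\end{equation}

If $\dim N\le k$, there is a state $\rho$ such that every state is dominated by $k\rho$, and the claim follows from Proposition \ref{key}.

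If $v$ has rank at most $k$, let $(\Xi_i)$ be an orthonormal basis of the real span of $\Sigma$. It has at most $2k$ elements. We apply \eqref{GT} to the maps $w\mapsto A(w)\Xi_i$, and the Jordan decomposition to the functionals $h\mapsto(A(h)\Xi_i\mid\Xi_j)$ on the self-adjoint part of $N$. Let $\rho_0$ be the average of the states so obtained. By \eqref{Qexp} there is a constant $C_k$, depending only on $k$, such that
$$
|Q(x,\Xi+\beta)-Q(x,\Xi'+\beta)|\le C_k\|\Xi-\Xi'\|\bigl(\rho_0(1-\re x)+\|\beta\|^2\bigr)
$$
for $\Xi,\Xi'\in\Sigma$. Let $F$ be a $\delta/(6C_k)$-net of $\Sigma$, with cardinality bounded in terms of $\delta$ and $k$. If $C\sqrt\eta\le\delta/(6|F|)$, then Proposition \ref{key} gives \eqref{unif} with
$$
\rho=\frac12\rho_0+\frac1{2|F|}\sum_{\Xi'\in F}\rho_{\Xi'} .
$$
This proves the claim.

By \eqref{Delta}, inequality \eqref{unif} implies \eqref{crit}. So $\Psi=(\Phi+\delta\rho(\cdot)v)/(1+\delta)$ is a contraction with $p\Psi(1)=v$ and $\|\Psi-\Phi\|\le3\delta$. This settles the two special cases. In particular it settles (i), where $\Psi$ is automatically normal.

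Assume (ii). We split $M$ into a product of algebras $L_\infty(\mu)\overline\otimes B(K)$, with $\mu$ finite, in each of which $p$ is equivalent to $1\otimes e$ for a projection $e$ of rank at most $k$. We construct $\Psi$ in each of these algebras separately, and we leave $\Phi$ unchanged where $e=0$. Since $p$ is finite, $v=u_1(1\otimes e)u_2$ for some unitaries $u_1,u_2$. So we may assume that $v=1\otimes e$.

For a finite partition $\mathcal P$ of the measure space, let $E_{\mathcal P}$ be the map that averages over its members. Then $E_{\mathcal P}\Phi$ is a finite direct sum of contractions into $B(K)$, each satisfying \eqref{almost} for $e$. The first part gives a contraction $\Psi_{\mathcal P}$ with $p\Psi_{\mathcal P}(1)=v$ and $\|\Psi_{\mathcal P}-E_{\mathcal P}\Phi\|\le\eps$. The net $(E_{\mathcal P})$ converges to the identity in the point-weak$^*$ topology. So any cluster point $\Psi$ of $(\Psi_{\mathcal P})$ in this topology is a contraction with $p\Psi(1)=v$ and $\|\Psi-\Phi\|\le\eps$.

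It remains to make the resulting map $\Psi:N\to M$ normal. Fix a normal state $\psi$ of $N$. For $f\in N^*$ with normal part $f_n$ and singular part $f_s$, put $Rf=f_n+f_s(1)\psi$. Then $R$ is a contractive projection onto $N_*$ and $(Rf)(1)=f(1)$. The operator $S=R\Psi^*|_{M_*}$ satisfies $\|S\|\le1$, $\|S-T\|\le\eps$ and $S^*(1)=\Psi(1)$.
\end{proof}

Let $w\in B_M$ have polar decomposition $w=|w^*|v_1$, and assume that $\|w\|>1-\eta>0$. We put
$$
v(w,\eta)=\chi_{[1-\eta,1]}(|w^*|)\,v_1 .
$$
This is a nonzero partial isometry $v$, and it satisfies $pwv^*=p|w^*|\ge(1-\eta)p$.

\begin{proposition}\label{typeI}
If $M$ is subhomogeneous or $N$ is finite-dimensional, then $(M_*,N_*)$ has the BPBp. If $M$ is of type {\rm I}, then $\NA(M_*,N_*)$ is dense in $L(M_*,N_*)$.
\end{proposition}

\begin{proof}
Let $0<\eta<1/2$, $\|T\|=1$ and $\|T\omega_0\|>1-\eta^2$, where $\omega_0=\langle\,\cdot\,\zeta,\xi\rangle$ and $\xi,\zeta$ are unit vectors. By the Russo-Dye Theorem, $\re(T\omega_0)(u)>1-\eta^2$ for some unitary $u$. After composing $T$ with the surjective isometry $f\mapsto f(u\,\cdot)$ of $N_*$, we may assume that $u=1$. Put $w=T^*(1)$ and $v=v(w,\eta)$, so that \eqref{almost} holds. We have
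$$
1-2\eta^2<\|w^*\xi\|^2\le1-\eta\|(1-p)\xi\|^2\qquad\text{and}\qquad\|\zeta-w^*\xi\|^2\le2\eta^2 .
$$
So $\xi_0=p\xi/\|p\xi\|$ is within $C\sqrt\eta$ of $\xi$. Since $\|w^*\xi_0-v^*\xi_0\|\le\eta$, the functional $\omega=\langle\,\cdot\,v^*\xi_0,\xi_0\rangle\in S_{M_*}$ is within $C\sqrt\eta$ of $\omega_0$. Every contraction $S$ with $pS^*(1)=v$ attains its norm at $\omega$.

If $M$ is subhomogeneous, there is $k$ such that every projection of $M$ is a sum of at most $k$ orthogonal abelian projections. Hence the first assertion follows from Lemma \ref{pert}.

For the second assertion, we start from any $T$ of norm one, choose $\omega_0$ as above, and pick a nonzero abelian projection $p_0\le p$. Then \eqref{almost} also holds for $p_0v$, and Lemma \ref{pert} applies with $k=1$.
\end{proof}

If $N$ is atomic, then $N_*$ has the Radon-Nikod\'ym property. By Proposition \ref{nowhere} this alone does not imply denseness. We also use the fact that a normal state is almost supported on a finite-dimensional corner. The estimate \eqref{tail} below, which allows us to discard the complementary corner, plays the role of \cite[Lemma 2.3]{Ac}.

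\begin{proposition}\label{atomic}
If $N$ is atomic, then $\NA(M_*,N_*)$ is dense in $L(M_*,N_*)$ for every $M$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reductions.} Let $T\ne0$ and $D=\overline{T(B_{M_*})}$. By Stegall's variational principle \cite{St}, there is $y\in N$ of arbitrarily small norm such that $g\mapsto\|g\|+\re g(y)$ attains its maximum on $D$ at a point $g_0$ to which every maximizing sequence converges. We replace $T$ by $\omega\mapsto T\omega+(T\omega)(y)g_0/\|g_0\|$ and normalize. Since $D$ is balanced, we may thus assume that $\|T\|=1$ and that there is a norm one $\psi\in\overline{T(B_{M_*})}$ such that
\begin{equation}\label{expose}
\omega_n\in B_{M_*},\quad\|T\omega_n\|\to1\quad\Longrightarrow\quad\min_{|\lambda|=1}\|T\omega_n-\lambda\psi\|\to0 .
\end{equation}

We will prove the following claim. \emph{If $\psi$ is a state, then $T$ is a limit of operators $S$ such that $S\omega=\|S\|\rho$ for some $\omega\in S_{M_*}$ and some normal state $\rho$ with the same support as $\psi$.}

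This implies the general case. Choose a unitary $u\in\M_2(N)$ with $\psi(u_{11})=1$, and define an isometry $j:N_*\to\M_2(N)_*$ by $(jg)(x)=g((ux)_{11})$. Then $j\psi$ is a state. If $E$ is the first diagonal matrix unit, then $Pg=g(u^*Eu\,\cdot\,E)$ is a contractive projection onto $j(N_*)$. Since $(j\psi)(E)=(j\psi)(u^*Eu)=1$, this projection fixes every normal state with the same support as $j\psi$. So, if $S$ is given by the claim for $jT$, then $j^{-1}PS$ attains its norm and approximates $T$.

\smallskip
\emph{Step 2. A scalar corner.} Assume that $\psi$ is a state, so that $\|T^*(1)\|=1$. For $n\ge2$ put $v_n=v(T^*(1),1/n)$, with final and initial projections $p_n$ and $p_n'$. By \eqref{expose}, the functionals $\langle T^*(\cdot)v_n^*\xi,\xi\rangle$ tend to $\psi$ uniformly over unit vectors $\xi\in p_nH$. Hence $\|p_nT^*(\cdot)v_n^*-\psi(\cdot)p_n\|\to0$. We apply Lemma \ref{align} and then replace the block $p_n\Phi'(\cdot)p_n'$ by $\psi(\cdot)v_n$. This gives normal maps $\Phi_n$, aligned with $v_n$, such that
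$$
\|\Phi_n-T^*\|\to0\qquad\text{and}\qquad p_n\Phi_n(\cdot)p_n'=\psi(\cdot)v_n .
$$
Let $B_n(x)=p_n\Phi_n(x)(1-p_n')+(1-p_n)\Phi_n(x)p_n'$ be the off-diagonal part of $\Phi_n$. By expanding $\|\xi-\Phi_n(x)v_n^*\xi\|^2$ and $\|v_n^*\xi-\Phi_n(x)^*\xi\|^2$ for unit vectors $\xi\in p_nH$, we get
\begin{equation}\label{tail}
\|B_n(1-x)\|^2\le2\re\psi(1-x)+o(1)\qquad\text{uniformly for }x\in B_N .
\end{equation}

\smallskip
\emph{Step 3. Removing the tail.} Fix $0<\delta<1$. Choose a finite rank spectral projection $e$ of the density of $\psi$, contained in the support of $\psi$, such that $f=1-e$ satisfies $t:=\psi(f)\le\delta^2/128$. Put
$$
\psi_1=\frac{\psi(e\cdot e)}{1-t},\qquad\psi_2=\psi(f\cdot f),\qquad\chi=\delta\psi_1+\frac{64}{\delta}\psi_2,\qquad Rx=fxf-\psi_1(x)f .
$$
Then $\delta\le\chi(1)\le2\delta$, $R1=0$, and $R$ is the identity on $fNf$.

Let $x\in B_N$ and $w=1-x$. We apply \eqref{tail} to the contractions $e+fxf$ and $e$. Since $Rx=-Rw$ and $|\psi_1(w)|^2\le2\re\psi_1(w)$, we obtain
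$$
\|B_nRx\|^2\le4\re\psi_2(w)+8t\re\psi_1(w)+o(1)\le\tfrac{\delta}{16}\re\chi(w)+o(1).
$$
In particular $\limsup_n\|B_nR\|\le\delta$.

Let $(x,\xi,\zeta)$ be admissible for $v_n$ and put $G=\chi(1)-\sigma\re\chi(x)$. By \eqref{Delta}, applied to the state $\chi/\chi(1)$, we have $\delta(1-\sigma)\le G$ and $\re\chi(w)\le2G$. Both $\|(1-p_n)\xi\|^2$ and $\|(1-p_n')\zeta\|^2$ are at most $1-\sigma^2\le2(1-\sigma)$. Hence
$$
|\langle(B_nRx)\zeta,\xi\rangle|^2\le8(1-\sigma)\|B_nRx\|^2\le G^2+o(1).
$$
It follows that the normal maps
$$
\Psi_n=\frac{\Phi_n-B_nR+\chi(\cdot)v_n}{1+\chi(1)}
$$
satisfy $\|\Psi_n\|\le1+o(1)$. Also $\limsup_n\|\Psi_n-T^*\|\le5\delta$. Each $\Psi_n$ is aligned with $v_n$, its off-diagonal part vanishes on $\C1+fNf$, and
$$
p_n\Psi_n(\cdot)p_n'=\rho(\cdot)v_n,\qquad\text{where }\rho=\frac{\psi+\chi}{1+\chi(1)} .
$$
The normal state $\rho$ has the same support as $\psi$ and satisfies $\rho=\rho(e\cdot e)+\rho(f\cdot f)$. It is faithful on the finite-dimensional algebra $eNe$.

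\smallskip
\emph{Step 4. Exact attainment.} We show that \eqref{crit} holds for $\Psi_n$, $v_n$ and $\rho$ when $n$ is large. Otherwise, along a subsequence there are admissible triples, whose index $n$ we omit, such that
\begin{equation}\label{bad}
\re\langle\Psi_n(x)\zeta,\xi\rangle>1+\delta\Delta .
\end{equation}
Then $\Delta\to0$. Put $\theta=\|(x-1)e\|=\|e(x-1)\|$. By the properties of $\rho$ and \eqref{Delta},
$$
\theta^2=2\|e(1-\re x)e\|=O(\Delta),
$$
where the implicit constants do not depend on $n$.

The element $y=fxf$ satisfies $y^*y\ge(1-\theta^2)f$ and $yy^*\ge(1-\theta^2)f$. So, for large $n$, we have $y=|y^*|u_0$ with $u_0$ unitary in $fNf$ and $\|f-|y^*|\|\le\theta^2$. Consider the unitaries $x_0=e+u_0$ and $z=xx_0^*$. We have $\|z-1\|=\|x-x_0\|\le3\theta$. Therefore
$$
\|1-\re z\|=O(\Delta)\qquad\text{and}\qquad b:=\re\rho(1-x_0)\to0 .
$$
Define
$$
\Gamma(a)=\Psi_n(ax_0)+\rho\bigl(a(1-x_0)\bigr)v_n\qquad(a\in N).
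$$
Then $p_n\Gamma(\cdot)p_n'=\rho(\cdot)v_n$. Since $x_0\in\C1+fNf$, the map $\Gamma$ is aligned with $v_n$. Moreover $\|\Gamma\|\le\|\Psi_n\|+\sqrt{2b}\le1+o(1)$. Proposition \ref{key} and \eqref{Delta} give
$$
\re\langle\Gamma(z)\zeta,\xi\rangle\le1+o(1)\bigl(\|1-\re z\|+4\Delta\bigr)\le1+o(1)\Delta .
$$
On the other hand, $\Gamma(z)=\Psi_n(x)+\rho(z-x)v_n$. Since $eze=exe$ and $fzf=|y^*|$,
$$
\re\rho(z-x)=\re\rho\bigl(|y^*|(1-x_0)\bigr)\ge b-\theta^2\sqrt{2b}\ge-o(1)\Delta .
$$
Thus $\re\langle\Psi_n(x)\zeta,\xi\rangle\le1+o(1)\Delta$, which contradicts \eqref{bad}.

So, for large $n$, the operator $S$ with $S^*=\Psi_n+\delta\rho(\cdot)v_n$ has norm $1+\delta$ and satisfies $\|S-T\|\le7\delta$. If $\xi\in p_nH$ is a unit vector and $\omega=\langle\,\cdot\,v_n^*\xi,\xi\rangle$, then $S\omega=(1+\delta)\rho$. This proves the claim of Step 1.
\end{proof}

\subsection*{The classification}

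\begin{theorem}\label{main}
Let $M$ and $N$ be von Neumann algebras.
\begin{itemize}
\item[(a)] $\NA(M_*,N_*)$ is dense in $L(M_*,N_*)$ if and only if $M$ is of type {\rm I} or $N$ is atomic.
\item[(b)] The pair $(M_*,N_*)$ has the Bishop-Phelps-Bollob\'as property if and only if $M$ is subhomogeneous or $N$ is finite-dimensional.
\item[(c)] If $M$ has no type {\rm I} summand, then $\NA(M_*,Y)$ is nowhere dense in $L(M_*,Y)$ whenever $Y=N_*$ with $N$ not atomic, or $Y=L_q[0,1]$ with $1\le q<2$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (c) follows from Proposition \ref{nowhere}, where $q=1$ corresponds to $N=L_\infty[0,1]$. Part (b) follows from Propositions \ref{noBPB} and \ref{typeI}. The sufficiency in (a) is contained in Propositions \ref{typeI} and \ref{atomic}.

Assume that $M$ is not of type I and $N$ is not atomic. Then $M_*=X_1\oplus_1X_2$, where $X_2$ is the predual of a nonzero algebra without type I summand. Proposition \ref{nowhere} gives $T\in L(X_2,N_*)$ at distance at least $1/4$ from $\NA(X_2,N_*)$. In particular $\|T\|\ge1/4$. If $\|(S_1,S_2)-(0,T)\|<1/8$, then $\|S_1\|<\|S_2\|$ and $S_2$ does not attain its norm. Hence neither does $(S_1,S_2)$.
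\end{proof}

For operators from a space into itself we obtain the following result.

\begin{corollary}
The norm attaining operators on $M_*$ are dense if and only if $M$ is of type {\rm I}. They are nowhere dense if $M$ is a factor of type {\rm II} or {\rm III}. The pair $(M_*,M_*)$ has the BPBp if and only if $M$ is subhomogeneous. In particular, the BPBp fails for operators from the trace class on $\ell_2$ into itself.
\end{corollary}

The Fourier algebra $A(G)$ of a discrete group $G$ is the predual of the group von Neumann algebra. This algebra is of type I exactly when $G$ has an abelian subgroup of finite index \cite{Ka}, and in that case it is subhomogeneous.

\begin{corollary}
For a discrete group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] the norm attaining operators on $A(G)$ are dense;
\item[(ii)] the pair $(A(G),A(G))$ has the BPBp;
\item[(iii)] $G$ has an abelian subgroup of finite index.
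\end{itemize}
\end{corollary}

\bigskip

\noindent{\bf Open problem:} Determine the pairs of von Neumann algebras for which $\NA(M_*,N)$ is dense in $L(M_*,N)$. This would be the noncommutative counterpart of the theorem of Finet and Pay\'a \cite{FP}.

\end{document}
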